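\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\title{Proof of an exponential advantage of a weak-field quantum annealing schedule over all thermal schedules for Ising models on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yamaguchi [arXiv:1706.06416] introduced a quantum annealing (QA) schedule in which the weak transverse field $2/\beta$ acts during the first half of the run. In continuous-imaginary-time Monte Carlo simulations with at most $100$ spins, it outperformed one schedule of classical annealing (CA). We prove an exponential separation for the same QA schedule and the same algorithm. We construct zero-field instances on the $L\times L$ square lattice with nearest-neighbor couplings $0,\pm1$. At a sufficiently low temperature, QA finds an exact ground state in polynomially many sweeps with probability tending to one. Single-spin-flip CA finds one within $e^{cL}$ steps with probability at most $e^{-cL}$. This bound holds for every temperature schedule, even a non-monotone or adaptive one. The same separation holds for the field $\Gamma/\beta$ with any fixed $\Gamma>0$, so $2/\beta$ is not a threshold for a useful quantum effect.
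\end{abstract}

\section{Introduction}

Quantum annealing (QA) searches for the ground state of an Ising model with the help of a transverse field \cite{KN}, while classical annealing (CA) relies on thermal fluctuations. Monte Carlo simulations of the spin glass on the square lattice first suggested that QA is the better method \cite{SMTC}. Heim et al.\ found that this advantage disappears in the continuous-imaginary-time limit \cite{HRIT}. Yamaguchi then proposed a pulse of strength $2/\beta$, which was argued to be the smallest effective field \cite{Y}. With the continuous-time algorithm of Nakamura and Ito \cite{NI}, this schedule was seen to beat a linear CA schedule on small lattices. The form of the size dependence was left open, as was the effect of optimizing the temperatures.

The closest rigorous result concerns the Hamming weight with a spike \cite{FGG}. Crosson and Harrow proved that path-integral Monte Carlo minimizes this function in polynomial time for a range of spikes on which ordinary cooling fails \cite{CH}; see also Refs.~\cite{B,BBA}. The spike is not a sum of few-body terms. Moreover, for some spikes, a thermal schedule that switches between zero and infinite temperature also succeeds \cite{BJ}. For a lattice model, the random Ising chain, Zanca and Santoro gave evidence of a quadratic speedup \cite{ZS}.

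In this article we prove that Yamaguchi's schedule solves certain square-lattice instances in polynomial time, while CA needs a time exponential in the linear size \emph{whatever its schedule}. To our knowledge, this is the first proof of a superpolynomial advantage of Monte Carlo QA over CA for a nearest-neighbor Ising model in finite dimension. As in Ref.~\cite{Y}, QA always means the Monte Carlo dynamics. The instances are constructed rather than random, and no simulation is used.

Several ideas come from earlier work. Sasaki and Hajek used an entropic barrier to defeat a large class of annealing schedules for maximum matching \cite{SH}. Tanaka and Miyashita proposed QA as a remedy for entropic slowing down on decorated bonds \cite{TM}. A transverse field is known to weight degenerate states unequally \cite{MNK}, and Cain et al.\ related this effect to speedups on flat landscapes \cite{Cain}. We use canonical paths \cite{JS}, restricted to typical configurations in the spirit of Ref.~\cite{CH}. Such paths give rapid mixing for quantum chains at logarithmic inverse temperature \cite{CH2}, but we need much lower temperatures.

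The instances are constructed in \S\ref{sec:model}. The algorithm is described in \S\ref{sec:alg}, and the quantities and schedules in \S\ref{sec:sched}. The bounds for QA and CA are derived in \S\ref{sec:QA} and \S\ref{sec:CA}. The theorems are collected in \S\ref{sec:results}, and \S\ref{sec:end} concludes.

\section{The spin glass model}\label{sec:model}

We consider $N=L^2$ spins with the Hamiltonian
\begin{equation}
{\cal H}(t)=J(t){\cal H}_P-\gamma(t)\sum_i\sigma^x_i,\qquad
{\cal H}_P=-\sum_{\langle ij\rangle}\tau_{ij}\sigma^z_i\sigma^z_j,
\end{equation}
where $\tau_{ij}\in\{0,\pm1\}$. The minimum of ${\cal H}_P$ is $E_G$.

Fix $\Gamma>0$. The trace of the exponential of $\Gamma$ times the adjacency matrix of a path with $m$ vertices is
\[
z_m=\sum_{j=1}^m\exp\Bigl(2\Gamma\cos\frac{\pi j}{m+1}\Bigr).
\]
Since $z_3>3$ and $z_m\le me^{2\Gamma}$, we can fix an integer $k\ge1$ such that
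\begin{equation}\label{eq:choice}
b:=3^k+2>3^k\qquad\text{but}\qquad 2z_b<z_3^k .
\end{equation}
For $\Gamma=2$ one can take $k=2$ and $b=11$, because $z_3>17.9$ and $z_{11}<109$. Below, $c$ and $C$ denote positive constants that depend only on $\Gamma$ and $k$ and may change from line to line. The system is always assumed to be large enough.

A \emph{cell} with parameter $d$ occupies the sites $[0,d+1]\times[-1,2]$ and has the following bonds.
\begin{itemize}
\item Its \emph{ring} is the boundary of the rectangle $[0,d]\times[0,1]$. The sites $u=(0,1)$ and $u'=(0,0)$ divide the ring into a short arc of one bond and a long arc of $2d+1$ bonds.
\item Its \emph{upper leg} is the lattice path $u\to(0,2)\to(d+1,2)\to(d+1,1)$, which continues to the site $u$ of the next cell. Its \emph{lower leg} is the mirror image starting at $u'$.
\end{itemize}
A \emph{small} cell has $d=1$. Its long arc is $u,x,y,u'$, and the bond $yu'$ has $\tau=-1$. A \emph{large} cell has $2d+1=b$, and the bond $uu'$ has $\tau=-1$. All other ring and leg bonds have $\tau=+1$.

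A \emph{period} consists of $k$ small cells followed by one large cell. A \emph{module} consists of $n$ periods in a row. Its two legs are joined by one ferromagnetic bond at the right end. At the left end they are joined by a ferromagnetic path through the extra sites $(-1,1)$ and $(-1,0)$. These closing parts belong to the end periods. The legs thus form one ferromagnetic \emph{loop}.

For a small constant $c_0$ and
\begin{equation}\label{eq:n}
(\log N)^2\le n\le c_0L,
\end{equation}
we place $M\ge cN/n$ disjoint modules in the lattice and set all other couplings to zero. Every coupled spin has two or four bonds.

Each ring is frustrated, so it has an odd number of unsatisfied bonds. Hence ${\cal H}_P-E_G$ is a sum of nonnegative local \emph{terms}. A loop bond contributes $2$ if it is unsatisfied, and a ring with $r$ unsatisfied bonds contributes $2(r-1)$. All terms vanish when all spins are $+$.

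We divide a module into \emph{blocks}. Each \emph{pair} $(x,y)$ of a small cell is a block, with \emph{allowed} states $(+,+)$, $(+,-)$ and $(-,-)$. Every other spin is a block with allowed state $+$. Up to reversal of all its spins, a module is in a ground state exactly when all its blocks are in allowed states.

The purpose of Eq.~(\ref{eq:choice}) is as follows. A period has $3^k$ states of zero cost when its legs are parallel, and $b$ such states when they are antiparallel. Entropy therefore favors antiparallel legs, which cost energy only at the ends of the antiparallel region. The transverse field changes the two weights to $z_3^k$ and $z_b$, and reverses the preference.

\section{The continuous-imaginary-time Monte Carlo algorithm}\label{sec:alg}

Put $K=\beta J$ and $\Gamma=\beta\gamma$, and rescale imaginary time to a circle of length one. A worldline $\sigma_v$ is a $\pm1$-valued function on this circle with an even number $\kappa_v$ of kinks. Its reference measure has weight $\Gamma^{\kappa_v}$ with respect to the initial sign and the ordered kink times, and has total mass $2\cosh\Gamma$. Let $\rho$ be the product of these measures. The equilibrium distribution is
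\[
d\pi_K=Z_K^{-1}e^{-KA}\,d\rho,\qquad
A(\sigma)=\int_0^1\bigl({\cal H}_P(\sigma(\tilde t))-E_G\bigr)d\tilde t .
\]
We have $0\le A\le4N$. The \emph{action} of a set of terms is their contribution to $A$. For a diagonal operator $h$, the standard path-integral formula is
\begin{equation}\label{eq:trace}
\int e^{-\int_0^1h(\sigma(\tilde t))d\tilde t}\prod_v\lambda_v^{\kappa_v}\,d\rho
=\tr\exp\Bigl(-h+\Gamma\sum_v\lambda_v\sigma^x_v\Bigr).
\end{equation}
We also use that $\tr e^{B}\le\tr e^{B'}$ for Hermitian $B\le B'$.

One sweep of the algorithm \cite{NI,Y} has three parts.
\begin{enumerate}
\item Each worldline is cut at its kinks and at the points of a Poisson process of rate $\Gamma$. This gives $N_C$ clusters in total; an uncut worldline is one cluster.
\item A uniformly chosen cluster receives a heat-bath update for the weight $e^{-KA}$. This is done $N_C$ times.
\item The cuts are removed.
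\end{enumerate}
Let $P_K$ be the transition operator of a sweep, and let ${\cal E}_K(f)=\langle f,(1-P_K)f\rangle_{\pi_K}$. Let $\sigma^v$ be $\sigma$ with the worldline at $v$ replaced by the constant $+$. Let $A_v$ be the action of the terms involving $v$.

\begin{lemma}\label{lem:sweep}
$P_K$ is reversible for $\pi_K$, and $0\le P_K\le1$. For every site $v$,
\[
{\cal E}_K(f)\ge\frac{e^{-\Gamma}}8\int2^{-\kappa_v}e^{-KA_v(\sigma^v)}\bigl(f(\sigma)-f(\sigma^v)\bigr)^2d\pi_K .
\]
\end{lemma}

\begin{proof}
Draw $\sigma$ from $\pi_K$ and add the cuts. Given the cuts, the cluster spins have weight $e^{-KA}$. The update of a cluster $j$ is an orthogonal projection $\Pi_j$ for this conditional distribution. With $G=\sum_j(1-\Pi_j)$, part 2 of the sweep is the operator $(1-G/N_C)^{N_C}$. It lies between $0$ and $(1+G)^{-1}$, which proves the first two claims.

Clusters of the worldline $v$ do not interact, so their projections commute. Their product $\Pi$ resamples all of them, and $G\ge1-\Pi$. Thus $(1+G)^{-1}\le1-\frac12(1-\Pi)$. It follows that ${\cal E}_K(f)\ge\frac14\mathbb E(f(\sigma)-f(\sigma'))^2$, where $\sigma'$ is the resampled configuration.

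With probability $e^{-\Gamma}$, no Poisson cut falls on $v$. There are then at most $2^{\kappa_v+1}$ assignments of its clusters, each of weight $e^{-KA_v}\le1$. So $\sigma'=\sigma^v$ with probability at least $2^{-\kappa_v-1}e^{-KA_v(\sigma^v)}$.
\end{proof}

\section{Quantities and annealing schedules}\label{sec:sched}

QA starts from $\pi_0$, that is, from independent free worldlines. Sweep $t=1,\dots,T_I$ uses
\begin{equation}\label{eq:schedule}
J(t)=\frac t{T_I},\qquad\gamma(t)=\frac\Gamma\beta\,H_E\Bigl(\frac12-\frac t{T_I}\Bigr),
\end{equation}
where $H_E$ is the step function with $H_E(0)=\frac12$. For $\Gamma=2$ this is the schedule of Ref.~\cite{Y}. As in that work, the output at site $v$ is the sign of $\int_0^1\sigma_v\,d\tilde t$; we read a tie as $+$. The accuracy $P_{\rm exact}$ is the probability that the output is a ground state. The residual energy $E_{\rm res}$ is its mean energy above $E_G$. A sweep adds at most $\Gamma N$ cuts on average, so the mean cost of a run is polynomial in $N$ and $T_I$.

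CA starts from uniformly random spins. Before each step, an inverse temperature $K\in[0,\infty]$ is chosen by an arbitrary rule, which may use the whole history and auxiliary randomness. A fresh uniformly random spin is then updated. In the heat-bath version it flips with probability $1/(1+e^{K\Delta E})$, and in the Metropolis version with probability $\min(1,e^{-K\Delta E})$. This class contains the CA of Ref.~\cite{Y}, quenches, reheating, the schedules of Ref.~\cite{BJ}, and each replica in parallel tempering.

\section{The derivation of the bound for quantum annealing}\label{sec:QA}

We first treat one module. For $\Lambda>0$, let $\cal T$ be the set of worldline configurations with two properties: $\kappa_v\le\Lambda$ for every $v$; and, for every block, $K$ times the imaginary time spent outside the allowed states is at most $\Lambda$. On $\cal T$, the action of every term, multiplied by $K$, is at most $C\Lambda$.

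\begin{lemma}\label{lem:typical}
There is a constant $K_0$ such that, for all $K\ge0$ and $\Lambda\ge K_0$,
\[
\pi_K({\cal T}\cup-{\cal T})\ge1-Cne^{-\Lambda/2}-2e^{-cn}.
\]
\end{lemma}

\begin{proof}
Equation~(\ref{eq:trace}) gives $\mathbb E\,2^{\kappa_v}\le e^\Gamma$, which controls the kinks. The second property is automatic for $K\le\Lambda$, so let $K>\Lambda\ge K_0$.

Call a period \emph{good} if all its loop spins are the same constant worldline and its rings have zero action. Otherwise call it \emph{bad}. A \emph{stretch} is a maximal interval of bad periods; we include the empty interval between two adjacent good periods. For an interval $I$ of $m$ periods, let $A_I$ be the action of the terms in $I$ and of the loop bonds at its ends. We claim that, for a constant $\vartheta<1$,
\begin{equation}\label{eq:peierls}
\mathbb E\bigl[e^{KA_I/2};\ I\text{ is a stretch}\bigr]\le2\vartheta^m .
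\end{equation}

Fix good neighbors of $I$, and let $Y$ be the $\rho$-integral of $e^{-KA_I/2}$ over the configurations of $I$ in which every period is bad. We split $Y$ according to the set $D$ of periods having a kink on a loop spin. For $\lambda\ge1$, the indicator that every period of $D$ has such a kink is at most $\lambda^{-|D|}\prod_v\lambda^{\kappa_v}$, where $v$ runs over the loop spins of $D$.

Let $\chi_v$ indicate that a loop bond at $v$ is unsatisfied. Of two spin configurations differing only at $v$, at least one has $\chi_v=1$. Checking $2\times2$ blocks gives
\[
\lambda\sigma_v^x\le1+\lambda^2\chi_v .
\]
Also, $\sum_v\chi_v$ is at most the sum of the terms involving $D$. If $K/2\ge\lambda^2\Gamma$, Eq.~(\ref{eq:trace}) therefore bounds the integral over the spins of $D$ by $(C/\lambda)^{|D|}$, with $C$ independent of $\lambda$ and $K$.

In the remaining periods we drop the terms between periods. Each then contributes the integral of $e^{-KA'/2}$ over its bad configurations without loop kinks, where $A'$ is its own action. As $K\to\infty$, only configurations with $A'=0$ survive, by dominated convergence. These have antiparallel constant legs, and total weight at most $2z_b$. By Eq.~(\ref{eq:choice}), we can choose $\lambda$ and then $K_0$ so that the sum over $D$ gives $Y\le(\vartheta z_3^k)^m$ with $\vartheta<1$.

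If the good neighbors have the same sign, or if there are fewer than two neighbors, filling $I$ with matching good periods has weight $z_3^{km}$. Reversing everything to the right of $I$ shows that neighbors of opposite signs have the same total outside weight as neighbors of equal signs. This proves Eq.~(\ref{eq:peierls}).

By Markov's inequality and summation over $I$, outside an event of probability $Cne^{-\Lambda/2}+2\vartheta^n$, some period is good and every stretch has $KA_I\le\Lambda$. The terms of a stretch then all vanish except during imaginary time at most $\Lambda/(2K)<1$. When they vanish, all loop spins of the stretch and of its neighbors agree. Hence all good periods have the same sign. If that sign is $+$, all blocks of the stretch are in allowed states at these times, as required.
\end{proof}

We return to the whole lattice. In this section an uncoupled spin counts as a module with no terms and with both states allowed. A function is \emph{even} if it is invariant under the reversal of each module.

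\begin{lemma}\label{lem:var}
There is a constant $a_0$ such that, for all $K\ge0$ and all even $f$ with $0\le f\le3$,
\[
\Var_{\pi_K}f\le N^{a_0}{\cal E}_K(f)+N^{-20}.
\]
\end{lemma}

\begin{proof}
Since $\pi_K$ is a product over modules, the variance is at most the sum of the mean conditional variances of the modules. Fix all modules but one, and take $\Lambda=50\log N$. By Lemma~\ref{lem:typical}, Eq.~(\ref{eq:n}) and evenness, its conditional variance is at most
\begin{equation}\label{eq:double}
2\iint_{{\cal T}\times{\cal T}}\bigl(f(\sigma)-f(\sigma')\bigr)^2d\pi_K\,d\pi_K+N^{-21}.
\end{equation}

Order the blocks period by period. Let $\eta_j$ agree with $\sigma'$ on the first $j$ blocks and with $\sigma$ elsewhere, and let $\eta_j'$ be the complementary configuration. Both lie in $\cal T$. The map $(\sigma,\sigma')\mapsto(\eta_j,\eta'_j)$ preserves $\rho\times\rho$. It changes the total action only through the boundedly many terms that cross the division. So the law of $\eta_j$ in Eq.~(\ref{eq:double}) is at most $e^{C\Lambda}\pi_K$.

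The configurations $\eta_{j-1}$ and $\eta_j$ coincide once block $j$ is set to $+$. For a pair we set $x$ first and $y$ second. This maps allowed states to allowed states, so all intermediate configurations lie in $\cal T$. Their laws are also at most $e^{C\Lambda}\pi_K$. Indeed, integrating out the old worldline $x$ costs a factor $2\cosh\Gamma$, and the terms at $x$ cost a factor $e^{C\Lambda}$.

We have written $f(\sigma)-f(\sigma')$ as a sum of at most $2N$ differences $\pm(f(\zeta)-f(\zeta^v))$. In each of them $\zeta,\zeta^v\in\cal T$, and the law of $\zeta$ is at most $e^{C\Lambda}\pi_K$. After averaging over the other modules, Lemma~\ref{lem:sweep} bounds the mean square of each difference by $e^{C\Lambda}{\cal E}_K(f)$. The Cauchy--Schwarz inequality and the sum over modules finish the proof.
\end{proof}

\begin{proposition}\label{prop:QA}
Let $a=a_0+22$. If
\begin{equation}\label{eq:window}
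\beta\ge N^7,\qquad N^a\beta\le T_I\le\exp(\beta/N^6),
\end{equation}
then the schedule (\ref{eq:schedule}) has $P_{\rm exact}\ge1-N^{-2}$.
\end{proposition}

\begin{proof}
\emph{Step 1: equilibrium is maintained up to $K=N^6$.}
Each sweep increases $K$ by $\omega=\beta/T_I\le N^{-a}$, and $d\pi_K/d\pi_{K+\omega}\le e^{4N\omega}$. Start in equilibrium at any time, and perform at most $r=\lfloor1/(4N\omega)\rfloor$ sweeps with the field on. Let $g_t$ and $f_t=P_{K_t}g_t$ be the densities just before and after sweep $t$, relative to $\pi_{K_t}$, where $K_t=\omega t$. They are even and at most $e$. Write $W_t$ and $V_t$ for their variances. Then
\[
1+W_t\le e^{4N\omega}(1+V_{t-1}),\qquad V_t\le W_t-{\cal E}_{K_t}(g_t),
\]
where the second inequality uses $P_K^2\le P_K$. By Lemma~\ref{lem:var},
\[
V_t\le(1-N^{-a_0})(V_{t-1}+24N\omega)+N^{-a_0-20}.
\]
Hence $V_t\le24N^{a_0+1}\omega+N^{-20}\le2N^{-20}$, and the error in total variation is at most $N^{-10}$. Errors from successive groups of $r$ sweeps add. At most $9N^7$ groups are needed to reach the first value $K_*\ge N^6$, at which the field is still on. The law at that time is within $9N^{-3}$ of $\pi_{K_*}$.

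\emph{Step 2: the action vanishes at $K_*$.}
Let $\Pi_G$ project onto the ground states of ${\cal H}_P$, and put $X=\sum_v\sigma^x_v$ and $\epsilon=N^{-3}$. Since $\|X\|\le N$,
\[
\Gamma X\le\Gamma\Pi_GX\Pi_G+\epsilon\Pi_G+(\Gamma N+\Gamma^2N^2/\epsilon)(1-\Pi_G).
\]
The trace of $e^{\Gamma\Pi_GX\Pi_G}$ on the ground space is $Z_\infty:=\rho(A=0)\ge1$. Therefore
\[
Z_{K_*}\le e^\epsilon Z_\infty+2^N\exp(-2K_*+\Gamma N+\Gamma^2N^5)\le(1+3N^{-3})Z_\infty .
\]

\emph{Step 3: further cooling does no harm.}
The measure $e^{-KA}\rho/Z_{K_*}$ is invariant under $P_K$ and decreases with $K$. By induction, a chain started from $\pi_{K_*}$ has law at least $e^{-K_tA}\rho/Z_{K_*}$ while the field is on. After the last sweep with $t<T_I/2$, the actual law is thus within $CN^{-3}$ of $\pi_\infty:=\rho(\,\cdot\,|A=0)$.

\emph{Step 4: the field is switched off.}
Start from $\pi_\infty$. At most one later sweep, the one at $t=T_I/2$, adds Poisson cuts. Let $\cal C$ be the set of times of these cuts and of the initial kinks. All later kinks lie in $\cal C$. Under $\pi_\infty$, the kink processes of the blocks are independent, and each has bounded density relative to a Poisson process. So, with probability $1-CN^{-3}$, all points of $\cal C$ are at least $N^{-5}$ apart.

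On this event, a cluster flip from $A=0$ gives either $A=0$ or $A\ge2N^{-5}$. Since $K\ge\beta/2$, a flip of the second kind is accepted with probability at most $e^{-\beta/N^5}\le T_I^{-N}$. There are at most $2N^5T_I$ trials. Hence the run ends with $A=0$ with probability $1-CN^{-3}$.

If $A=0$, then, up to reversal of each module, all spins outside the pairs are constantly $+$, and $\sigma_x\ge\sigma_y$ in each pair. The output preserves the order within each pair, so it is a ground state.
\end{proof}

\section{The derivation of the bound for classical annealing}\label{sec:CA}

Call the update at $K=\infty$ \emph{greedy}. It accepts downhill flips and rejects uphill flips. It accepts \emph{flat} flips, those with $\Delta E=0$, with probability $\alpha=\frac12$ (heat bath) or $\alpha=1$ (Metropolis). We first study greedy updates on one module.

An unsatisfied loop bond is called a \emph{wall}. Let $\cal X$ be the set of configurations, up to reversal, with exactly two walls and exactly one unsatisfied bond in each ring. Let ${\cal X}_\xi$ be the subset with wall positions $\xi$. The coordinate of a wall is its distance along the loop from the left end. Let $\ell(\xi)$ be the difference of the two coordinates, measured in periods.

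The spins $u,u'$ of a ring disagree exactly when their coordinate lies between those of the walls. This determines which arc contains the unsatisfied bond, and that bond can move freely along its arc by flat flips. Thus ${\cal X}_\xi$ is a product of paths of bounded length, and
\begin{equation}\label{eq:count}
c\,3^{kn}R^{\ell(\xi)}\le|{\cal X}_\xi|\le C\,3^{kn}R^{\ell(\xi)},\qquad R=b/3^k>1 .
\end{equation}
A single wall crosses a loop spin of degree two by a flat flip. It crosses $u$ or $u'$ by a flat flip whenever the unsatisfied bond of that ring touches the same spin.

Let $X_t$ be the continuous-time chain that makes each flat flip within $\cal X$ at rate $\alpha$. It is symmetric, and its walls move at total rate at most $4$. Let ${\cal B}\subset\cal X$ be the set where the two walls share a site. Until it reaches $\cal B$, the chain $X_t$ is exactly the greedy dynamics with a rate-one clock at each spin.

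\begin{lemma}\label{lem:gap}
The spectral gap of $X_t$ is at least a constant $g>0$ independent of $n$.
\end{lemma}

\begin{proof}
Let ${\cal D}(f)$ be the sum of the squared differences of $f$ over all transitions, and let $\bar f(\xi)$ be the mean of $f$ on ${\cal X}_\xi$. A product of paths of bounded length has a uniform gap, so $\sum_{\cal X}(f-\bar f)^2\le C{\cal D}(f)$. If $\xi\sim\xi'$ differ by one wall move, the transitions match a fixed fraction of ${\cal X}_\xi$ with a fixed fraction of ${\cal X}_{\xi'}$. The triangle inequality along these transitions gives
\[
\sum_{\xi\sim\xi'}|{\cal X}_\xi|\bigl(\bar f(\xi)-\bar f(\xi')\bigr)^2\le C{\cal D}(f).
\]

From $\xi=\xi_0$, move the wall of smaller coordinate to the left end, and then the other wall to the right end. This path $\xi_0,\xi_1,\dots$ ends at a fixed $\xi_*$. By Eq.~(\ref{eq:count}), $|{\cal X}_{\xi}|\le Ce^{-2\delta i}|{\cal X}_{\xi_i}|$ for a constant $\delta>0$. The Cauchy--Schwarz inequality with weights $e^{\delta i}$ gives
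\[
|{\cal X}_\xi|\bigl(\bar f(\xi)-\bar f(\xi_*)\bigr)^2\le C\sum_ie^{-\delta i}|{\cal X}_{\xi_i}|\bigl(\bar f(\xi_i)-\bar f(\xi_{i+1})\bigr)^2 .
\]
A given move is the $i$th move of at most $C(i+1)^2$ paths. Summing over $\xi$, we obtain $\sum_{\cal X}(f-\bar f(\xi_*))^2\le C{\cal D}(f)$.
\end{proof}

Let $\cal G$ be the set of configurations of the module in which all spins outside the pairs are equal. It contains the ground states.

\begin{lemma}\label{lem:escape}
There are constants $q,c>0$ with the following property. From any configuration outside $\cal G$, greedy updates at random sites of the module avoid $\cal G$ for $e^{cn}$ updates with probability at least $q$.
\end{lemma}

\begin{proof}
We may use rate-one clocks, since by time $e^{cn}$ they have rung at least $e^{cn}$ times with probability $1-o(1)$.

\emph{Step 1: separated walls rarely meet.}
Let $m$ be a large constant. Start $X_t$ uniformly on ${\cal X}_\xi$, where $m\le\ell(\xi)\le m+1$. By a Poisson tail bound, the walls make more than $m+10t$ moves by time $t$ with probability at most $e^{-m-t}$. At most $C(m+t)3^{kn}$ states of $\cal B$ are within that many wall moves of $\xi$. Also, $|{\cal B}|/|{\cal X}|\le CnR^{-n}$. Lemma~\ref{lem:gap} and Eq.~(\ref{eq:count}) give
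\[
\Pr(X_t\in{\cal B})\le e^{-m-t}+CnR^{-n}+Ce^{-gt}\sqrt{(m+t)R^{-m}} .
\]
After entering $\cal B$, the chain stays there for unit time with probability at least $e^{-4}$. Integrating over $0\le t\le e^{cn}+1$, we find that it reaches $\cal B$ by time $e^{cn}$ with probability at most $\frac14$, if $m$ is large and $c$ is small.

Call a ring \emph{near} if it is within $m$ periods of the interval between the walls, and \emph{far} otherwise. By averaging, we can fix states of the near rings for which the bound $\frac14$ still holds, with the far rings uniformly distributed. Call these the favorable states for $\xi$.

\emph{Step 2: the far pairs do not matter.}
Let $X'_t$ be the greedy dynamics started in the same way, except that the far pairs are in arbitrary states, possibly excited. Couple it to $X_t$ as follows. Each far pair uses independent updates in the two systems until its states agree, and common updates afterwards. All other spins use common updates.

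The spins $u,u'$ of a far small ring cannot flip before a wall reaches them, because three of their four bonds are satisfied. Until then the pair is a four-state chain with a single closed class, so its two copies meet at a time with an exponential tail. For a pair $j$ periods away, a wall of $X_t$ arrives before time $j/20$ with probability at most $e^{-cj}$. The two copies have not met by that time with probability at most $Ce^{-cj}$. The sum over $j\ge m$ is at most $\frac14$ for large $m$. Outside these events, the loop spins of the two systems agree until $X_t$ reaches $\cal B$. So $X'_t$ keeps two walls until time $e^{cn}$ with probability at least $\frac12$.

\emph{Step 3: the last excitation can always escape.}
Before entering $\cal G$, the dynamics must visit a configuration outside $\cal G$ that differs from a member of $\cal G$ at one spin $w$. By the strong Markov property we may start there.

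If $w$ is on the loop, there are two walls at $w$. Otherwise $w$ is inside the long arc of a large ring. That arc then has two unsatisfied bonds, and the short arc is also unsatisfied. Move the nearer of the two bonds to $u$ and flip $u$. These flips are flat, and they create two walls.

In either case, two unsatisfied bonds on one arc can be brought together and removed without uphill flips. So we can leave exactly one unsatisfied bond in each ring within $O(m)$ periods of $w$. We then move one wall $m$ periods away, toward a side with enough room, bringing the unsatisfied bond of each ring into position as it passes. Finally we put the near rings in their favorable states.

This sequence has no uphill flip and avoids $\cal G$. Its length and its spatial range are bounded in terms of $m$. With probability bounded below independently of $n$, exactly these updates occur in that range during one unit of time. Meanwhile only pair spins can flip elsewhere. Step 2 now applies.
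\end{proof}

\begin{proposition}\label{prop:CA}
For $M\ge c'n$ modules, with $c'>0$ fixed, there is $c>0$ such that the following holds for every CA schedule. With probability at least $1-e^{-cM}$, at least $cM$ modules are outside $\cal G$ at each of the first $e^{cn}$ steps.
\end{proposition}

\begin{proof}
Every flip has $\Delta E\in\{0,\pm4,\pm8\}$. Put $\theta=2/(1+e^{4K})$ for the heat bath and $\theta=e^{-4K}$ for Metropolis. Inspection of these five cases shows that an update is a mixture of a greedy update, with weight $1-\theta$, and another single-spin update, with weight $\theta$. We call the latter \emph{noisy}. It flips a selected spin of degree two with probability $\alpha$, whatever the configuration.

Loop spins of degree two form a fixed fraction of a module, and in any configuration at most one of their flips leads into $\cal G$. So a noisy update of a module ends outside $\cal G$ with probability bounded below. The same is true of the random initial configuration.

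We realize the process as follows. First draw the randomness of the schedule and the uniform variables that decide which steps are noisy. Also draw two independent lists, giving the modules selected by the successive noisy steps and by the successive greedy steps. Uncoupled spins share a dummy label, and all their randomness is drawn now as well. Condition on these data.

The remaining randomness is divided into independent \emph{trials}. Each module has an initial trial, consisting of its initial spins and a list of instructions for greedy updates. The $j$th noisy step has a trial consisting of its own instruction and a new list of greedy instructions. The affected module uses this list until its next noisy step.

Let $S=\lfloor e^{cn}\rfloor$. A trial \emph{fails} if the configuration it creates is outside $\cal G$ and stays outside under the first $S$ instructions of its list, whether or not they are all used. A trial that never takes place also counts as failing. The configuration and the temperature just before the $j$th noisy step are determined by the earlier trials. By Lemma~\ref{lem:escape}, each trial therefore fails with probability at least a constant $q'>0$, conditionally on all earlier trials.

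Fix $0\le r\le S$. The indices of the $M$ trials in use after exactly $r$ noisy steps are determined by the data on which we conditioned. The number of failures among them thus dominates a binomial variable with parameters $M$ and $q'$. It is below $q'M/2$ with probability at most $e^{-q'M/8}$. A union bound over $r$ proves the claim for small $c$.
\end{proof}

\section{Results}\label{sec:results}

A module outside $\cal G$ is excited, so Propositions~\ref{prop:QA} and \ref{prop:CA} give our main result.

\begin{theorem}\label{thm:main}
For every $\Gamma>0$ there are constants $a,c,c_0>0$ with the following property. For all large $N=L^2$ and all integers $n$ with $(\log N)^2\le n\le c_0L$, the zero-field instance of \S\ref{sec:model}, with $\tau_{ij}\in\{0,\pm1\}$, satisfies:
\begin{enumerate}
\item[(i)] QA with the schedule (\ref{eq:schedule}) has $P_{\rm exact}\ge1-N^{-2}$ and $E_{\rm res}\le4/N$ throughout the range (\ref{eq:window}), for example at $\beta=N^7$ and $T_I=\lceil N^{a+7}\rceil$.
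\item[(ii)] For every CA schedule, with probability at least $1-e^{-cN/n}$, the energy stays above $E_G+cN/n$ during the first $e^{cn}$ steps.
\end{enumerate}
\end{theorem}

For $n=\lfloor c_0L\rfloor$, CA visits a ground state within $e^{cL}$ steps with probability at most $e^{-cL}$. By a union bound, independent restarts and parallel tempering also need total work $e^{\Omega(L)}$. For $n=\lceil(\log N)^2\rceil$, every polynomial-time CA leaves a residual energy of at least $cN/(\log N)^2$, while that of QA tends to zero.

The instance above consists of separate modules. If longitudinal fields are permitted, the separation also holds for a connected instance.

\begin{theorem}\label{thm:tree}
For every $\Gamma>0$ there are arbitrarily large trees in the square lattice, with $N$ spins, couplings $+1$ and longitudinal fields in $\{0,\pm1\}$, for which statement (i) holds. On these trees, heat-bath CA with any schedule visits a ground state within $e^{c\sqrt N}$ steps with probability at most $e^{-c\sqrt N}$.
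\end{theorem}

\begin{proof}
Take one module with $n^2$ periods, and freeze its lower leg and the site $(-1,0)$ at $+$. The other $N=\Theta(n^2)$ spins form a tree. Every antiferromagnetic bond ends on a frozen spin, so the couplings and fields are as stated.

The arguments of \S\ref{sec:QA} apply with the same terms and blocks. Every good period now has sign $+$. Hence Lemma~\ref{lem:typical} holds for $\cal T$ alone, and evenness is not needed. This gives (i).

For CA, consider a second system in which the last upper-leg spin of every $n$th period is also frozen at $+$. Give both systems the same initial values on their common spins, and the same temperatures, sites and uniform random numbers. Heat-bath dynamics with ferromagnetic couplings is monotone, so every spin of the second system stays at least as large as in the first. When the first system is in a ground state, all spins of the second outside the pairs are therefore $+$.

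The second system consists of $n$ noninteracting pieces of $n$ periods each. Lemmas~\ref{lem:gap} and \ref{lem:escape} hold for a piece with the same proofs. Both walls lie on the upper leg, $\xi_*$ consists of its two end bonds, and Eq.~(\ref{eq:count}) is unchanged. Each temperature is chosen before the fresh randomness of its step, so it defines an admissible randomized schedule for the second system. Proposition~\ref{prop:CA} with $M=n$ completes the proof.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The advantage of the weak-field schedule seen numerically in Ref.~\cite{Y} can be exponential in the linear size. It holds in continuous imaginary time, without selecting the best time slice, and no tuning of the classical temperature removes it. It also holds for every fixed $\beta\gamma>0$. The value $2/\beta$ is therefore sufficient for a useful quantum effect, but it is not necessary; a weaker field only calls for a longer period in our construction.

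The mechanism is a change of entropic weights. The two walls face no energy barrier. Thermal entropy drives them apart, and the transverse field draws them together.

The results have limits. They concern constructed, diluted instances, and do not decide the behavior of typical $\pm J$ samples. These instances are easy for algorithms that use their structure, and Monte Carlo QA is itself a classical algorithm, so no advantage over all classical computation is claimed. The inverse temperature grows polynomially with $N$, and we have not optimized the exponents. Whether Schr\"odinger evolution is also efficient on these instances remains open.

\end{document}
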